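\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Ga}{{\bf G}_a}
\newcommand{\A}{{\bf A}}
\newcommand{\F}{{\bf F}_p}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\J}{\operatorname{J}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\id}{{\rm id}}
\newcommand{\nd}{\noindent}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\Rx}{R[\x]}

\begin{document}

\title[Stable exponentiality of automorphisms of order $p$]
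{On stable exponentiality of automorphisms of $\A^n$ of order $p$
in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14R10, Secondary 14R20, 13A50.}

\begin{abstract}
Let $R$ be an integral domain of characteristic $p>0$.
Kuroda asked whether every automorphism of $\A_R^n$ of order $p$
comes from a $\Ga$-action. He proved this for triangular automorphisms
when $n=2$, and when $n=3$ and $R$ is a field.

We obtain three results.
(1) In the next dimension, that is, for $n=3$ over any $R$ and for $n=4$
over a field, every triangular automorphism of order $p$ comes from a
$\Ga$-action after one variable is added.
(2) For every $R$ and all large $n$, there is a triangular automorphism of
order $p$ which comes from no $\Ga$-action, however many variables are added.
(3) Without triangularity, Kuroda's problem has an affirmative answer
exactly when $n=1$, or $n=2$ and $R$ is a field.
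\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In what follows, $p$ is a prime number, and $R$ and $B$ denote
integral domains of characteristic $p$.
A {\it $\Ga$-action} on $B$ is a ring homomorphism $E:B\to B[T]$
such that, for each $b\in B$ with $E(b)=\sum_ib_iT^i$, we have
\begin{equation}\label{eq:action}
b_0=b\qquad\text{and}\qquad
\sum_iE(b_i)\,{T'}^{\,i}=\sum_ib_i(T+T')^i ,
\end{equation}
where $T'$ is a second variable.
It is an action {\it over} $R$ if $R$ is contained in
$B^E:=\{b\in B\mid E(b)=b\}$.
Setting $T=1$ gives an automorphism $E_1$ of $B$ with $E_1^p=\id$.

\begin{definition}
An automorphism $\sigma$ of $B$ is {\it exponential} ({\it over} $R$)
if $\sigma=E_1$ for a $\Ga$-action $E$ on $B$ (over $R$).
Let $\sigma^{[l]}$ be the extension of $\sigma$ to the polynomial ring in
$l$ variables over $B$ which fixes these variables.
We say that $\sigma$ is {\it stably exponential}
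if $\sigma^{[l]}$ is exponential for some $l\ge0$.
\end{definition}

These notions are taken from Kuroda~\cite{K}
(see Definition 1.2, Remark 1.3 and \S7.2 there).
Our positive results produce actions over $R$.
Our negative results exclude all actions, whether over $R$ or not.

Write $\Rx=R[x_1,\ldots,x_n]$. The subject of \cite{K} is the following problem.

\begin{problem}[{\cite[Problem 1.4]{K}}]\label{prob:main}
Let $\sigma\in\Aut_R\Rx$ have order $p$. Must $\sigma$ be exponential over $R$?
\end{problem}

The answer is yes if $n=1$, and if $n=2$ and $R$ is a field
(see \cite[Remark 2.1 and Theorem 3.11]{K}, and also \cite{Maubach,Miyanishi}).
For other work on automorphisms of order $p$ and their invariants,
we refer to \cite{K0,Tani}.

Let $\J_n(R)$ be the group of {\it triangular} automorphisms,
those $\sigma\in\Aut_R\Rx$ with
$\sigma(x_i)\in R^*x_i+R[x_1,\ldots,x_{i-1}]$ for all $i$.
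If such a $\sigma$ has order $p$, then all the units here are $1$.
The main theorem of \cite{K} concerns this group.

\begin{thm}[{Kuroda~\cite[Theorem 1.5]{K}}]\label{thm:K}
Let $\sigma\in\J_n(R)$ have order $p$.
If $n=2$, or if $n=3$ and $R$ is a field, then $\sigma$ is exponential over $R$.
Moreover, if $n=2$ and $a:=\sigma(x_1)-x_1\ne0$, then
$ax_2+\theta(x_1)$ is fixed by $\sigma$ for some $\theta\in R[x_1]$.
\end{thm}

Kuroda also gave counterexamples to Problem~\ref{prob:main}
for $n\ge2$ when $R$ is a UFD other than a field
(\cite[Theorem 4.15]{K}).
He left open whether there are counterexamples which are triangular,
which are defined over a field, or which persist after adding variables
(\cite[Questions 7.6, 7.4 and 7.2]{K}).
We show that there are counterexamples with all three properties at once.
Our results fall into two parts.

\subsection*{1$^\circ$}
We extend Theorem~\ref{thm:K} by one dimension at the cost of one extra
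variable. We also show that it cannot be extended to all dimensions,
whatever the number of extra variables. Put
$$n_p:=3^{2p-1}+12p-3.$$

\begin{thm}\label{thm:main}
Let $R$ be any integral domain of characteristic $p$.

\nd{\rm(i)} Assume that $n\le3$, or that $n=4$ and $R$ is a field.
Then $\sigma^{[1]}$ is exponential over $R$
for every $\sigma\in\J_n(R)$ of order $p$.

\nd{\rm(ii)} If $\sigma\in\J_3(R)$ has order $p$ and
$\deg_{x_2}\sigma(x_3)<p$, then $\sigma$ itself is exponential over $R$.

\nd{\rm(iii)} If $n\ge n_p$, then $\J_n(R)$ contains an element of order $p$
which is not stably exponential.
It has coefficients in $\F$ and does not depend on $R$.
\end{thm}

We also show that the triangular automorphisms of \cite[Example 2.5]{K},
whose exponentiality was left undecided there, are exponential
(Example~\ref{ex:K}).
Part (iii) gives an affirmative answer to \cite[Question 7.5]{K} as well
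(Remark~\ref{rem:fpf}).

Theorem~\ref{thm:main} does not decide the triangular case in every dimension.
We do not know whether the extra variable in (i) can always be omitted,
and we do not claim that $n_p$ is optimal.

\subsection*{2$^\circ$}
We settle Problem~\ref{prob:main} for every $R$ and every $n$.

\begin{thm}\label{thm:all}
The following conditions are equivalent.

\nd{\rm(a)} Every element of $\Aut_R\Rx$ of order $p$ is exponential over $R$.

\nd{\rm(b)} Every element of $\Aut_R\Rx$ of order $p$ is stably exponential.

\nd{\rm(c)} Either $n=1$, or $n=2$ and $R$ is a field.
\end{thm}

In particular, over every field of characteristic $p$, affine three-space has
an automorphism of order $p$ which is not stably exponential.
The example is of the type studied by Nagata~\cite{Nagata}.
As in the proof of \cite[Theorem 4.8]{K}, we use a common factor of the
elements $\sigma(b)-b$ to produce invariants of an unknown $\Ga$-action.

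The proof of Theorem~\ref{thm:main} (iii) uses a different obstruction.
We force a $\Ga$-action inducing $\sigma$ to be trivial along part of the
fixed locus, and then evaluate trace forms on its linear part.
The construction was partly suggested by Koblitz's example of an ideal
without divided powers (see \cite[\S3]{BO}),
which is not used in the proof.

\bigskip

Section~\ref{sect:triangular} contains the proof of
Theorem~\ref{thm:main} (i) and (ii),
and Section~\ref{sect:all} that of Theorem~\ref{thm:all}.
In Section~\ref{sect:non-exp}, we prove Theorem~\ref{thm:main} (iii).
Section~\ref{sect:q} records what remains open.

\section*{Notation and convention}

All rings are commutative.
A homomorphism of rings is extended to polynomials in $T$ coefficientwise.
We write $Q(R)$ for the field of fractions of $R$.
For an automorphism $\sigma$ with $\sigma^p=\id$,
we write $B^\sigma$ for the ring of invariants, and set
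$$
\delta:=\sigma-\id,\qquad \Tr:=\sum_{j\in\F}\sigma^j,\qquad
\Nm(b):=\prod_{j\in\F}\sigma^j(b).
$$
We use the following standard facts.

\smallskip
\nd(F1) If $\sigma=E_1$, then $E(\sigma(b))=\sigma(E(b))$, and both are obtained
from $E(b)$ by the substitution $T\mapsto T+1$.
This follows from (\ref{eq:action}).

\smallskip
\nd(F2) The leading coefficient of $E(b)$ lies in $B^E$, by (\ref{eq:action}).
Since $\deg_T$ is additive, every factor in $B$ of a nonzero element of $B^E$
lies in $B^E$.

\smallskip
\nd(F3) $\Tr(B)$ is an ideal of $B^\sigma$, and $\Nm$ induces a ring
homomorphism $B\to B^\sigma/\Tr(B)$.
Indeed, $\langle\sigma\rangle$ permutes freely the mixed terms in the expansion
of $\Nm(b+b')$.
Since $\Nm(\sigma(b))=\Nm(b)$, the kernel contains the ideal generated by
$\delta(B)$.

\section{Triangular automorphisms in three variables}\label{sect:triangular}

We start with two known lemmas.

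\begin{lem}[{Maubach~\cite[Lemma 3.10]{Maubach}; see \cite[Lemma 2.2]{K}}]
\label{lem:Maubach}
Let $\sigma\in\J_n(R)$ have order $p$, and assume that $\sigma(x_1)-x_1\in R^*$.
Then, for $2\le i\le n$, the set $x_i+R[x_1,\ldots,x_{i-1}]$
contains an element fixed by $\sigma$.
In particular, $\sigma$ is exponential over $R$.
\end{lem}

The second lemma is the key step in Kuroda's proof of Theorem~\ref{thm:K}.
We include the argument. Write $R_a:=R[1/a]$.

\begin{lem}\label{lem:one}
Let $0\ne a\in R$ and $\sigma(x)=x+a$.
If $h\in R_a[x]$ and $\delta(h)\in R[x]$,
then $ah'\in R[x]$ for some $h'\in h+R_a[x]^\sigma$.
\end{lem}

\begin{proof}
Since $x^p-a^{p-1}x$ is monic and invariant,
we can choose $h'=\sum_{p\nmid i}c_ix^i$.
Suppose that $ac_m\notin R$ for some $m$, and take $m$ maximal.
Then $\delta(c_ix^i)\in R[x]$ for $i>m$,
and $\deg\delta(c_ix^i)<m-1$ for $i<m$.
So the coefficient of $x^{m-1}$ in $\delta(h')=\delta(h)$ lies in $mac_m+R$.
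It is not in $R$, a contradiction.
\end{proof}

Now let $B:=R[x,y]$, and let $\sigma\in\J_2(R)$ have order $p$ with
$a:=\sigma(x)-x\ne0$.
By Theorem~\ref{thm:K}, there is an invariant $w=ay+\theta(x)$
with $\theta\in R[x]$.
We define a $\Ga$-action $E$ on $B$ over $R$ by
\begin{equation}\label{eq:E}
E(x)=x+aT,\qquad E(y)=y-a^{-1}\bigl(\theta(x+aT)-\theta(x)\bigr).
\end{equation}
Then $E(w)=w$ and $E_1=\sigma$.
Both $E$ and $\sigma$ extend to $B_a:=B[1/a]$,
and so they act on the $R$-module $M:=B_a/B$.
Let $M_0\subset M^\sigma$ be the image of $B_a^\sigma$.
By (F1), we have $E(M_0)\subset M_0[T]$.

\begin{lem}\label{lem:small}
Let $\nu\in B_a$ satisfy $\deg_y\nu<p$ and $\delta(\nu)\in B$.
Then there exists $\nu'\in\nu+B_a^\sigma$ with $E(\nu')-\nu'\in B[T]$.
\end{lem}

\begin{proof}
Write $\nu=\sum_{l<p}w^lh_l$ with $h_l\in R_a[x]$.
Then $\delta(\nu)=\sum_{l<p}w^l\delta(h_l)$ is an element of $B$
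of degree less than $p$ in $y$.
For $i<p$, we have
$$a^{p-1}y^i=a^{p-1-i}(w-\theta)^i\in\sum_{l<p}R[x]w^l.$$
Hence $a^{p-1}\delta(h_l)\in R[x]$ for each $l$.
By Lemma~\ref{lem:one}, there is $h_l'\in h_l+R_a[x]^\sigma$
with $a^ph_l'\in R[x]$. Set $\nu':=\sum_lw^lh_l'$.

For $j\ge p$, the coefficient of $T^j$ in $E(h_l')=h_l'(x+aT)$
lies in $a^{j-p}R[x]\subset R[x]$.
Thus the image of $E(\nu')-\nu'$ in $M[T]$ has degree less than $p$.
It vanishes at each $T=j\in\F$, because $\sigma^j(\nu')-\nu'\in B$.
Therefore it is zero.
\end{proof}

Set $Y:=\Nm(y)$. This is an invariant which is monic of degree $p$ in $y$.
So each $\mu\in B_a$ has a unique expansion
\begin{equation}\label{eq:Y}
\mu=\sum_{j\ge0}Y^j\mu_j,\qquad \mu_j\in B_a,\quad\deg_y\mu_j<p.
\end{equation}
We have $\mu\in B$ if and only if all $\mu_j\in B$.
The expansion of $\delta(\mu)$ is $\sum_jY^j\delta(\mu_j)$.

\begin{prop}\label{prop:trivial}
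For each $\ol\mu\in M^\sigma$, we have $E(\ol\mu)-\ol\mu\in M_0[T]$.
\end{prop}

\begin{proof}
The assertion holds on $M_0$.
By (\ref{eq:Y}) and Lemma~\ref{lem:small}, we may therefore assume that
$\ol\mu$ is the class of $Y^j\nu$, where $E(\nu)-\nu\in B[T]$.
Then
\begin{equation}\label{eq:Yj}
E(Y^j\nu)-Y^j\nu\equiv\bigl(E(Y)^j-Y^j\bigr)\nu\pmod{B[T]}.
\end{equation}

By (\ref{eq:E}), we have $E(y)-y\equiv T\delta(y)$ modulo $aB[T]$,
and $a=\delta(x)$.
So $E(y)-y$ lies in the ideal of $B[T]$ generated by $\delta(B)$.
By (F1) and (F3),
$$E(Y)=\Nm(E(y))\equiv\Nm(y)=Y\pmod{\Tr(B)[T]}.$$
Hence the coefficients of $E(Y)^j-Y^j$ lie in $\Tr(B)$.

For $b\in B$, we have $\Tr(b)\nu\equiv\Tr(b\nu)$ modulo $B$,
since $\sigma^i(\nu)\equiv\nu$ for all $i$.
As $\Tr(b\nu)\in B_a^\sigma$,
the image of (\ref{eq:Yj}) in $M[T]$ belongs to $M_0[T]$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main} (i)} and {\rm(ii)}]
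The case $n\le2$ is known.
If $n=4$ and $R$ is a field,
then either Lemma~\ref{lem:Maubach} applies or $\sigma\in\J_3(R[x_1])$.
So it suffices to treat $n=3$.

Denote the variables by $x,y,z$.
If $\sigma(x)=x$, then $\sigma\in\J_2(R[x])$, and Theorem~\ref{thm:K} applies.
Otherwise we use the notation above, and set $g:=\delta(z)\in B$.
By Lemma~\ref{lem:Maubach} over $R_a$,
there exists $\mu\in B_a$ with $\delta(\mu)=g$.

(ii) Here $\deg_yg<p$, so $\delta(\mu_0)=g$ in (\ref{eq:Y}).
By Lemma~\ref{lem:small}, there is $\mu^*\in B_a$ with $\delta(\mu^*)=g$ and
$E(\mu^*)-\mu^*\in B[T]$.
Extend $E$ to $B_a[z]$ so that it fixes $z-\mu^*$.
Then $E(z)=z+E(\mu^*)-\mu^*$.
Hence $E$ restricts to $B[z]$, and $E_1(z)=z+g$.

(i) Let $t$ be a new variable, and set $s:=T^p-T$.
Extend $E$ to $B_a[t]$ by $E(t)=t+s$. Note that $E_1(t)=t$.
It suffices to find $\mu^*\in B_a[t]$ with
\begin{equation}\label{eq:mu*}
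\delta(\mu^*)=g\qquad\text{and}\qquad E(\mu^*)-\mu^*\in B[t][T],
\end{equation}
for then we can conclude as in (ii).

Let $\ol\mu\in M^\sigma$ be the class of $\mu$.
By (F1), $E(\ol\mu)$ is unchanged under $T\mapsto T+1$.
So $E(\ol\mu)=G(s)$ for some $G(X)=\sum_j\ol q_jX^j\in M[X]$.
Here $\ol q_0=\ol\mu$, and $\ol q_j\in M_0$ for $j\ge1$
by Proposition~\ref{prop:trivial}.
Since $s$ is additive in $T$, (\ref{eq:action}) gives
$$\sum_jE(\ol q_j)X^j=G(X+s).$$
Putting $X=-t-s$, we see that $G(-t)\in M[t]$ is fixed by $E$.
(This is the usual Dixmier map; cf.\ \cite[\S1.3]{Essen}.)
Choose $q_j\in B_a^\sigma$ lifting $\ol q_j$ for $j\ge1$, almost all zero.
Then $\mu^*:=\mu+\sum_{j\ge1}q_j(-t)^j$ satisfies (\ref{eq:mu*}).
\end{proof}

\begin{example}\label{ex:K}
In \cite[Example 2.5]{K}, one has $\theta=x^{p+1}$.
The action (\ref{eq:E}) is extended to $B_a[z]$ so that it fixes $z+\mu$
for a certain $\mu\in B_a$, and it is shown that
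$$E(z)\in a^{-1}x^{1+p+p^2}s+B[z][T],\qquad\text{where } s=T^p-T.$$
Thus $E_1$ restricts to $B[z]$, while $E$ does not when $a\notin R^*$.
Nevertheless, this restriction of $E_1$ is exponential over $R$.

To see this, put $N:=x^p-a^{p-1}x$ and $h:=a^{-p-1}wN^{p+1}\in B_a^\sigma$.
Since $E(N)=N+a^ps$ and $p^2\ge p+1$, we have
$$
E(h)-h\equiv a^{-1}wN^ps\equiv a^{-1}x^{1+p+p^2}s\pmod{B[T]}.
$$
So the extension of (\ref{eq:E}) which fixes $z+\mu+h$ restricts to $B[z]$,
and it induces the same automorphism.
This also applies to the variant for $p=2$ given in \cite{K}.
\end{example}

\section{Non-exponential automorphisms in the least dimensions}\label{sect:all}

Assume that $R$ is not a field, and pick a nonzero nonunit $a\in R$.
In $R[y,z]$, we set
$$w:=az-y^p+y\qquad\text{and}\qquad f:=1+aw.$$
We define an $R$-algebra endomorphism $\sigma$ by
\begin{equation}\label{eq:sigma}
\sigma(y)=y+f,\qquad\sigma(z)=z+a^{p-1}w^p-w.
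\end{equation}
Since $f^p-f=a(a^{p-1}w^p-w)$, we have $\sigma(w)=w$.
Hence $\delta(y)$ and $\delta(z)$ are invariant,
and $\sigma$ is an automorphism of order $p$.

\begin{prop}\label{prop:small}
The automorphism {\rm(\ref{eq:sigma})} is not stably exponential.
\end{prop}

\begin{proof}
Let $B$ be a polynomial ring over $R[y,z]$.
Suppose that the extension of $\sigma$ fixing the new variables
equals $E_1$ for a $\Ga$-action $E$ on $B$.

The element $\delta(z)=w\prod_{j\in\F^*}(aw+j)$ is divisible by $f$,
so $\delta(B)\subset fB$.
By (F1), we get $E(f)=\delta(E(y))\in fB[T]$.
The leading coefficient of $E(f)$ is thus a nonzero multiple of $f$.
By (F2), it follows that $f\in B^E$.
Then $aw\in B^E$, and (F2) gives $a,w\in B^E$.

Put $h:=E(y)-y\in TB[T]$. The equation $E(w)=w$ reads
$$h^p-h=a\bigl(E(z)-z\bigr).$$
Let $\mathfrak m$ be a maximal ideal of $R$ containing $a$.
The image $\ol h$ of $h$ in the domain $(B/\mathfrak mB)[T]$
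satisfies $\ol h^{\,p}=\ol h$, so it lies in $\F$.
But its value is $0$ at $T=0$, and $\ol f=1$ at $T=1$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:all}}]
We recalled (c) $\Rightarrow$ (a) in Section~\ref{sect:intro},
and (a) $\Rightarrow$ (b) is clear.
Assume that (c) fails.
If $R$ is not a field, then $n\ge2$, and $\sigma^{[n-2]}$ violates (b).
If $R$ is a field, then $n\ge3$.
In this case, we apply Proposition~\ref{prop:small}
to the ring $R[x_1]$ with $a=x_1$, and take $\sigma^{[n-3]}$.
\end{proof}

\section{Triangular automorphisms which are not stably exponential}
\label{sect:non-exp}

In this section, we prove Theorem~\ref{thm:main} (iii).
It is enough to treat $n=n_p$.
We put $r:=2p-1$ and $k:=Q(R)$.

\subsection{Construction}\label{subsect:construction}
For $1\le i\le r$, take {\it base variables} $u_i,v_i,w_i$
and {\it fibre variables} $e_i,x_i,y_i$.
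Let $P$ be the polynomial ring over $\F$ in the base variables.
Set $f_i:=v_ix_i+w_ie_i$.
We let $\sigma$ fix $u_i$, $v_i$ and $e_i$, and define
\begin{equation}\label{eq:block}
\sigma(w_i)=w_i-u_iv_i,\qquad
\sigma(x_i)=x_i+u_ie_i,\qquad
\sigma(y_i)=y_i+f_i.
\end{equation}
Then $\sigma(f_i)=f_i$, so $\sigma$ has order $p$.

Let $\cM$ be the set of the $3^r$ monomials $\xi_1\cdots\xi_r$
with $\xi_i\in\{e_i,x_i,y_i\}$.
For $\nu\in\cM$, write $\sigma(\nu)=\sum_{\mu\in\cM}U_{\mu\nu}\mu$.
The matrix $U$ has entries in $P$,
and it is unitriangular for a suitable ordering of $\cM$.
Take a column vector $\gamma=(\gamma_\nu)_{\nu\in\cM}$ of new variables,
and define $\sigma(\gamma)=U^{-1}\gamma$. Then
$$m:=\sum_{\nu\in\cM}\gamma_\nu\nu$$
is invariant.
Since $\sigma^p$ fixes $m$ and each $\nu$,
and $\sigma^p(\gamma_\nu)\in P[\gamma]$, it fixes each $\gamma_\nu$.
Take one more variable $z$, and define
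$$\sigma(z)=z+m.$$

Let $A$ be the polynomial ring over $\F$ in the $6r+3^r+1$ variables
introduced so far.
Let $\Pi\in A$ be the product of $1+\xi$ over all these variables $\xi$.
Finally, we extend $\sigma$ to $A[t_1,t_2]$ by
\begin{equation}\label{eq:rigid}
\sigma(t_1)=t_1,\qquad\sigma(t_2)=t_2+t_1\Nm(\Pi)-1.
\end{equation}
This is an automorphism of order $p$ in $6r+3^r+3=n_p$ variables.
It is triangular for the ordering $u,v,w,e,x,y,\gamma,z,t_1,t_2$.

Let $\sigma_R\in\J_{n_p}(R)$ be its base change to $R$.
We will show that $\sigma_R$ is not stably exponential.

\subsection{Rigidity along the fixed locus}
Let $\wh A$ be the formal power series ring over $k$ in the variables of $A$.
Since $\sigma$ fixes the origin, it extends continuously to $\wh A$.
The next lemma explains the purpose of (\ref{eq:rigid}).

\begin{lem}\label{lem:rigid}
If $\sigma_R$ is stably exponential,
then there is a ring homomorphism $\psi:A\to\wh A[T]$
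with the following properties.

\nd{\rm(a)} $\psi\sigma=\sigma\psi$.
For $b\in A$, the value of $\psi(b)$ is $b$ at $T=0$, and $\sigma(b)$ at $T=1$.

\nd{\rm(b)} Let $\rho$ be a homomorphism from $\wh A$ to a reduced ring $D$
with $\rho\sigma=\rho$. Then $\rho(\psi(b))=\rho(b)$ for all $b\in A$.
\end{lem}

\begin{proof}
Let $E$ be a $\Ga$-action with $E_1=\sigma_R^{[l]}$ on a polynomial ring $B$
over $R\otimes_{\F}A[t_1,t_2]$.
Extend the inclusion $R\otimes_{\F}A\subset\wh A$ to $\epsilon:B\to\wh A$
by sending $t_1$ to $\Nm(\Pi)^{-1}$, and $t_2$ and the $l$ new variables to $0$.
By (\ref{eq:rigid}), $\epsilon$ commutes with $\sigma$.
Hence so does $\psi:=\epsilon E$, by (F1).
The restriction of $\psi$ to $A$ satisfies (a).

In (b), we have $\rho\psi\sigma=\rho\psi$.
Applying this to $t_2$ gives
$$\rho\psi(t_1)\cdot\rho\psi(\Pi)^p=1.$$
So $\rho\psi(1+\xi)$ is a unit of $D[T]$ for each variable $\xi$ of $A$.
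Since $D$ is reduced, this unit is independent of $T$.
It therefore equals its value $\rho(1+\xi)$ at $T=0$.
\end{proof}

\subsection{The linear part}
Let $\ol P$ be the power series ring over $k$ in the base variables,
modulo $(u_1v_1,\ldots,u_rv_r)$.
It is reduced, and $\sigma$ acts trivially on it.
The {\it order} of a monomial will mean its total degree in the base variables.

Let $\Gamma$ be the polynomial ring over $\ol P[T]$ in the fibre variables,
and set
$$W:=\bigoplus_{\nu\in\cM}\ol P[T]\,\nu\subset\Gamma.$$
Thus $W$ is the part of $\Gamma$ of degree one in each group $(e_i,x_i,y_i)$.
The projection $\Gamma\to W$ defined by these $r$ degrees commutes with $\sigma$.
We write $\End W$ for the ring of $\ol P[T]$-linear endomorphisms of $W$.
For a $\ol P[T]$-algebra endomorphism $\Psi$ of $\Gamma$,
let $\Psi^\flat\in\End W$ be the restriction of $\Psi$ to $W$
followed by the projection.

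\begin{definition}\label{def:adm}
We call $\Psi$ {\it admissible} with {\it parameters}
$\tau_1,\ldots,\tau_r\in k[T]$ if the following hold.

\nd(1) For each fibre variable $\xi$,
the element $\Psi(\xi)$ is a linear form in the fibre variables, and
$$\Psi(\xi)=\xi+\Psi_1(\xi)+(\text{terms of order}\ge2),\qquad
\Psi_1(\xi)\in\sum_{l=1}^r\bigl(k[T]u_le_l+k[T]f_l\bigr).$$

\nd(2) The coefficient of $u_le_l$ in $\Psi_1(x_i)$
is $\tau_i$ if $l=i$, and $0$ if $l\ne i$.
\end{definition}

The identity is admissible with parameters $0$.
If $\Psi$ is admissible with parameters $\tau_i$, then by (\ref{eq:block}),
$\Psi\sigma^j$ is admissible with parameters $\tau_i+j$.

\begin{prop}\label{prop:linear}
Assume that $\sigma_R$ is stably exponential.
Then there exist $H\in\End W$ and an admissible $\Phi$,
whose parameters satisfy $\tau_i(0)=0$ and $\tau_i(1)=1$, such that
\begin{equation}\label{eq:key}
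\Phi^\flat\circ\Tr=\Tr+\,\delta\circ H\circ\Tr\qquad\text{in }\End W.
\end{equation}
\end{prop}

\begin{proof}
Let $\psi$ be as in Lemma~\ref{lem:rigid}.
Take new variables $c_\mu$ for $\mu\in\cM$,
and define $d_\nu\in\sum_\mu\ol Pc_\mu$ by
\begin{equation}\label{eq:d}
\sum_{\nu\in\cM}d_\nu\nu=\sum_{\mu\in\cM}c_\mu\Tr(\mu).
\end{equation}
Let $C$ be the power series ring over $\ol P$ in the fibre variables,
the $c_\mu$ and $z$.
Let $\pi:\wh A\to C$ be the substitution $\gamma_\nu\mapsto d_\nu$,
which sends every other variable to itself.
We let $\sigma$ act on $C$ by (\ref{eq:block}),
by $\sigma(c_\mu)=c_\mu$, and by $\sigma(z)=z+\pi(m)$.
Since (\ref{eq:d}) is invariant,
the vector $d=(d_\nu)_\nu$ satisfies $Ud=d$.
Hence $\pi\sigma=\sigma\pi$.
Put $\chi:=\pi\psi:A\to C[T]$.

Let $I\subset C$ be the ideal generated by the fibre variables.
The ring $C/I$ is reduced, and $\sigma$ acts trivially on it.
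So Lemma~\ref{lem:rigid} (b) gives
\begin{equation}\label{eq:cong}
\chi(b)\equiv\pi(b)\pmod{I[T]}\qquad\text{for all }b\in A.
\end{equation}

We assign bidegrees as follows:
$(0,0)$ to $T$ and the base variables, $(1,0)$ to the fibre variables,
$(0,1)$ to $\gamma_\nu$ and $c_\mu$, and $(r,1)$ to $z$.
Both $\sigma$ and $\pi$ preserve bidegrees.
For each fibre variable $\xi$, let $\Phi(\xi)$ be the component of $\chi(\xi)$
of bidegree $(1,0)$. It is a linear form in the fibre variables.
This defines a $\ol P[T]$-algebra endomorphism $\Phi$ of $\Gamma$,
which specializes to $\id$ at $T=0$ and to $\sigma$ at $T=1$.

\smallskip
\nd{\bf Step 1: the identity (\ref{eq:key}).}
We compare the components of bidegree $(r,1)$ in
$\delta(\chi(z))=\chi(m)$.
By (\ref{eq:cong}), we have $\chi(\xi)\in I[T]$ for each fibre variable $\xi$,
and $\chi(\gamma_\nu)\in d_\nu+I[T]$.
Hence the component of $\chi(m)$ is $\sum_\nu d_\nu\Phi(\nu)$.

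The component of $\psi(z)$ is a linear combination of $z$ and the $\gamma_\nu$.
The coefficient of $z$ has bidegree $(0,0)$,
and those of the $\gamma_\nu$ have bidegree $(r,0)$.
By (\ref{eq:cong}), the component of $\chi(z)$ is therefore
$z+\sum_\nu d_\nu h_\nu$ with $h_\nu\in\Gamma$. We obtain
$$\sum_\nu d_\nu\Phi(\nu)=\sum_\nu d_\nu\bigl(\nu+\delta(h_\nu)\bigr).$$
Define $H(\nu)$ to be the projection of $h_\nu$ to $W$.
Project the last equation to $W$, and take the coefficient of $c_\mu$.
By (\ref{eq:d}), the result is
$\Phi^\flat(\Tr(\mu))=(\id+\delta H)(\Tr(\mu))$.
This proves (\ref{eq:key}).

\smallskip
\nd{\bf Step 2: condition (1) of Definition~\ref{def:adm}.}
Let $Z\subset k^{3r}\times k^{3r}$ be the set of values of the base and fibre
variables at which $u_lv_l=u_le_l=f_l=0$ for all $l$.
For $(q',q'')\in Z$, define $\rho:\wh A\to k[[s_1,s_2]]$ by sending
the base variables to $s_1q'$, the fibre variables to $s_2q''$,
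and $\gamma$ and $z$ to $0$.
Then $\rho\sigma=\rho$, so $\rho\psi(\xi)=\rho(\xi)$
for each fibre variable $\xi$.

Take $q'=0$ and compare the coefficients of $s_2$.
This shows that the part of $\Phi(\xi)$ of order zero is $\xi$.
Comparing the coefficients of $s_1s_2$ shows that
the part $\Phi_1(\xi)$ of order one vanishes on $Z$.
It is a bilinear form over $k[T]$ in the base and fibre variables.

Consider a point where one base variable and one fibre variable equal $1$,
and all other variables vanish.
It lies in $Z$ unless the pair is $(u_l,e_l)$, $(v_l,x_l)$ or $(w_l,e_l)$
for some $l$.
So only the monomials $u_le_l$, $v_lx_l$ and $w_le_l$ occur in $\Phi_1(\xi)$.
The point whose only nonzero coordinates are $v_l=x_l=w_l=1$ and $e_l=-1$
also lies in $Z$.
Thus $v_lx_l$ and $w_le_l$ have the same coefficient. This proves (1).

\smallskip
\nd{\bf Step 3: condition (2).}
Apply $\chi$ to $\delta(y_i)=f_i$ and take the components of bidegree $(1,0)$.
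By (\ref{eq:cong}), we get
$\delta(\Phi(y_i))=v_i\Phi(x_i)+w_i\Phi(e_i)$.
The terms of order two give
$$\delta(\Phi_1(y_i))=v_i\Phi_1(x_i)+w_i\Phi_1(e_i).$$
The left side is zero, because $u_le_l$ and $f_l$ are invariant.
For $l\ne i$, the monomial $v_iu_le_l$ is nonzero in $\Gamma$.
Its coefficient on the right is the coefficient of $u_le_l$ in $\Phi_1(x_i)$,
which therefore vanishes.

So $\Phi$ is admissible.
Its specializations at $T=0$ and $T=1$ give $\tau_i(0)=0$ and $\tau_i(1)=1$.
\end{proof}

\subsection{Trace forms}
For a monomial $\eta$ in the base and fibre variables
which is nonzero in $\Gamma$,
let $[\eta]h\in k[T]$ denote the coefficient of $\eta$ in $h\in\Gamma$.

Fix a subset $S$ of $\{1,\ldots,r\}$.
An {\it $S$-word} is a choice of a triple $(\xi_i,\eta_i,\varepsilon_i)$
for each $i$. For $i\in S$, the triple is one of
\begin{equation}\label{eq:letters}
(x_i,\,u_ie_i,\,1),\qquad(y_i,\,v_ix_i,\,1),\qquad(y_i,\,w_ie_i,\,-1).
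\end{equation}
For $i\notin S$, it is $(e_i,e_i,1)$.
We define a $k[T]$-linear map $\Lambda_S:\End W\to k[T]$ by
$$
\Lambda_S(F):=\sum_{S\text{-words}}\varepsilon_1\cdots\varepsilon_r\,
[\eta_1\cdots\eta_r]\,F(\xi_1\cdots\xi_r).
$$

\begin{lem}\label{lem:trace}
{\rm(i)} $\Lambda_S(\sigma F)=\Lambda_S(F\sigma)$ for all $F\in\End W$.

\nd{\rm(ii)} If $\Psi$ is admissible with parameters $\tau_1,\ldots,\tau_r$,
then $\Lambda_S(\Psi^\flat)=\prod_{i\in S}\tau_i$.
\end{lem}

\begin{proof}
(i) Both sides depend only on the terms of order at most $r$
in the matrix entries of $F$.
By linearity, we may assume that $F=F_1\otimes\cdots\otimes F_r$,
where $F_i$ is an endomorphism of the free module with basis $e_i,x_i,y_i$
over $k[u_i,v_i,w_i]/(u_iv_i)$.
The map $\sigma$ is such a tensor product too.
On such products, $\Lambda_S$ is a product of $r$ factors,
so we may check the assertion for one factor.

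Dropping the index, the factor is $\lambda(F)$ for $i\in S$
and $\lambda_0(F)$ for $i\notin S$, where
$$
\lambda(F):=[ue]F(x)+[vx]F(y)-[we]F(y),\qquad\lambda_0(F):=[e]F(e).
$$
We have $\sigma=\id+L$ with $L(e)=0$, $L(x)=ue$ and $L(y)=vx+we$.
Since the entries of $L$ have order one, $\lambda_0(LF)=0=\lambda_0(FL)$.
Put $F_{\xi\xi}:=[\xi]F(\xi)$ for $\xi=e,x,y$. Then
$$
\lambda(LF)=F_{xx}+F_{yy}-F_{yy}=F_{xx},\qquad
\lambda(FL)=F_{ee}+F_{xx}-F_{ee}=F_{xx}.
$$
This proves (i).

(ii) Fix an $S$-word, and consider the coefficient of
$\eta:=\eta_1\cdots\eta_r$ in $\prod_i\Psi(\xi_i)$.
For $i\in S$, the variable $\xi_i$ does not divide $\eta$.
So the $i$-th factor must contribute a term of order at least one.
Since $\eta$ has order $|S|$, each of these terms has order exactly one,
and each factor with $i\notin S$ contributes $e_i$.
The coefficient is thus
\begin{equation}\label{eq:coeff}
\Bigl[\,\prod_{i\in S}\eta_i\Bigr]\prod_{i\in S}\Psi_1(\xi_i).
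\end{equation}

The last product is a polynomial in the elements $u_le_l$ and
$f_l=v_lx_l+w_le_l$.
Hence (\ref{eq:coeff}) does not change if we exchange
the second and third triples of (\ref{eq:letters}) at some index.
This exchange reverses the sign of the word.
So all words cancel in pairs,
except the one using the first triple for every $i\in S$.
For that word, (\ref{eq:coeff}) equals $\prod_{i\in S}\tau_i$
by Definition~\ref{def:adm} (2).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main} (iii)}]
Suppose that $\sigma_R$ is stably exponential,
and take $\Phi$, $H$ and $\tau_i$ as in Proposition~\ref{prop:linear}.
Since $\Tr\circ\,\delta=0$, Lemma~\ref{lem:trace} (i) gives
$$\Lambda_S(\delta\circ H\circ\Tr)=\Lambda_S(H\circ\Tr\circ\,\delta)=0.$$
Now apply $\Lambda_S$ to (\ref{eq:key}),
and use Lemma~\ref{lem:trace} (ii) for $\Phi\sigma^j$ and for $\sigma^j$.
For every nonempty $S$, we get
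\begin{equation}\label{eq:final}
\sum_{j\in\F}\,\prod_{i\in S}(\tau_i+j)=\sum_{j\in\F}j^{|S|}.
\end{equation}

Recall that $\sum_{j\in\F}j^l$ is $0$ for $0\le l\le p-2$ (with $0^0=1$),
and $-1$ for $l=p-1$.
For $|S|=p$, equation (\ref{eq:final}) therefore says that
$\sum_{i\in S}\tau_i=0$.
Since $r\ge p+1$, we can compare two such sets which differ in one element.
It follows that all the $\tau_i$ are equal to one polynomial $\tau\in k[T]$.

For $S=\{1,\ldots,r\}$, equation (\ref{eq:final}) then says that
$G(\tau)=G(0)$, where
$$G(X):=\sum_{j\in\F}(X+j)^{2p-1}\in\F[X].$$
The coefficient of $X^p$ in $G$ is $-\binom{2p-1}{p}=-1$,
so $G$ is not constant.
Hence $\tau$ is algebraic over $\F$, and so does not depend on $T$.
This contradicts $\tau(0)=0$ and $\tau(1)=1$.
\end{proof}

\begin{rem}\label{rem:fpf}
Let $K$ be a field of characteristic $p$, and set $R:=K[u_1,e_1]$.
We may regard $\sigma_K$ as an element of $\J_{n_p-2}(R)$
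with first variable $x_1$.
Since $\delta(x_1)=u_1e_1$ is a nonzero element of $R$,
Lemma~\ref{lem:Maubach} shows that $\sigma_K$ is conjugate over $Q(R)$
to the translation of $x_1$ by a nonzero constant.
In the terminology of \cite{K}, it is a fixed point free generic elementary
automorphism. As it is not exponential,
\cite[Question 7.5]{K} has an affirmative answer.
\end{rem}

\section{Questions}\label{sect:q}

The extra variable in Theorem~\ref{thm:main} (i) is needed in our proof
only to compensate for the motion of $\Nm(y)$ under the action (\ref{eq:E}).
Example~\ref{ex:K} shows that it can sometimes be avoided
beyond the range of Theorem~\ref{thm:main} (ii).

\begin{q}
Is every element of $\J_3(R)$ of order $p$ exponential over $R$?
\end{q}

For a field $K$ of characteristic $p$, consider the least $n$ such that
$\J_n(K)$ contains an element of order $p$ which is not stably exponential.
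By Theorem~\ref{thm:main}, this number exists and lies between $5$ and $n_p$.

\begin{q}
What is this number? Is it bounded independently of $p$?
\end{q}

\end{document}
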